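\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}

\title{All planar graphs have an intersection segment representation using 32 slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c{c}alves proved that 3-colorable planar graphs are intersection graphs of segments with three slopes, parallel segments being disjoint. He also showed that four slopes are not enough for general planar graphs, and asked whether some constant is. We answer this question positively: every planar graph has such a representation with 32 slopes, and these slopes can be prescribed arbitrarily. The proof applies the Four Color Theorem recursively inside 4-cycles, and then perturbs a tiling by triangles.
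\end{abstract}

\section{Introduction}

A \emph{segment representation} of a graph assigns a line segment of the plane to each vertex, so that two segments meet exactly when their vertices are adjacent. Scheinerman~\cite{S84} conjectured that all planar graphs have one. De Fraysseix and Ossona de Mendez~\cite{FO07} settled the case of graphs with a 4-coloring in which no induced 4-cycle receives four colors. The general case is due to Chalopin and Gon\c{c}alves~\cite{CG09}, with a shorter proof by Gon\c{c}alves, Isenmann and Pennarun~\cite{GIP18}. These proofs do not bound the number of slopes by a constant.

Following~\cite{G25}, a \emph{$k$-slopes segment representation} is one that uses at most $k$ slopes and in which parallel segments are disjoint. The graphs having one form the class PURE-$k$-DIR, and they are $k$-colorable. Two slopes suffice for bipartite planar graphs~\cite{FOP94,HNZ91}, and three for triangle-free planar graphs~\cite{CCDM02}. Gon\c{c}alves~\cite{G25} proved that three suffice for all 3-colorable planar graphs, as Scheinerman had conjectured. West~\cite{W91} conjectured that four suffice for all planar graphs, and this was refuted in~\cite{G20}. The conclusion of~\cite{G25} asks whether some constant works. It lists this as open even when parallel segments may intersect. We show that the coloring hypothesis can be dropped at the price of a constant number of slopes.

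\begin{theorem}\label{thm:main}
Let $\Sigma$ be any set of 32 slopes. Every planar graph has a segment representation with slopes in $\Sigma$ in which parallel segments are disjoint.
\end{theorem}

The least number of slopes that works for all planar graphs thus lies between 5 and 32. We do not determine it.

Every planar graph is an induced subgraph of a triangulation, so we only consider triangulations. Section~\ref{sec:term} fixes the terminology. In Section~\ref{sec:scheme} we choose the slope of each vertex, by means of what we call a \emph{scheme}. In Section~\ref{sec:geo} we turn schemes into representations. We end with a consequence for four slopes.

The outline of Section~\ref{sec:geo} comes from~\cite{G25}: collapse half of the faces to points by solving a linear system, then perturb the resulting tiling. That paper builds on Felsner~\cite{F09}, and related tilings were studied by Tutte~\cite{T48}, by Kenyon and Sheffield~\cite{KS04} and by Kenyon~\cite{K21}. In Section~\ref{sec:scheme}, the final coloring is obtained as in Minty's theorem~\cite{M62}, and our use of Kempe changes is reminiscent of region crossing changes in knot diagrams~\cite{S14}. The only non-elementary result that we use is the Four Color Theorem~\cite{AH77}: every loopless planar graph has a proper 4-coloring.

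\section{Terminology}\label{sec:term}

A \emph{triangulation} is a simple plane graph whose faces are triangles. A \emph{disc} is a cycle together with everything inside it. The boundary of a disc or of an inner face is read counterclockwise. A \emph{diagonal} of a 4-cycle is a pair of opposite vertices.

Let $c$ be a proper coloring with colors in $\Z_k$. The \emph{gap} of an arc $uv$ is the integer in $[1,k-1]$ congruent to $c(v)-c(u)$. The \emph{winding} of a directed cycle is the sum of its gaps divided by $k$. A triangle is \emph{positive} if it has winding 2, and \emph{negative} if it has winding 1. Summing over the faces and using Euler's formula gives:
\begin{equation}\label{eq:count}
\text{a disc with $n$ vertices and winding $w$ has $n-1-w$ negative faces.}
\end{equation}
A \emph{cluster} is a maximal set of negative inner faces connected through edges. An edge lying on no negative inner face counts as a \emph{trivial} cluster.

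Reflecting the plane and negating the colors preserves the winding of every disc. We call this operation \emph{the symmetry}. It preserves the gaps along a path if the path is reversed.

\section{Schemes}\label{sec:scheme}

\begin{definition}
A \emph{scheme} of a triangulation $T$ consists of a triangulation $T'$ and a proper coloring $c$ of $T'$ with colors in $\Z_{32}$. Here $T'$ is obtained from $T$ by emptying some triangles, which become negative faces. The outer triangle is positive, and the following hold in $T'$.
\begin{itemize}
\item[(S1)] No disc of winding 1 has an inner vertex.
\item[(S2)] Every cluster has at most four faces. If it has four, they form a path $f_1f_2f_3f_4$ in the dual. If moreover a vertex $u$ lies on $f_2$ and $f_3$ but not on $f_1$ or $f_4$, then $u$ is an inner vertex of a disc of winding 2 whose boundary contains an edge of $f_2$ or $f_3$.
\item[(S3)] At most one outer edge lies on a negative inner face, and such a face is a cluster by itself.
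\end{itemize}
\end{definition}

\begin{theorem}\label{thm:scheme}
For every triangulation $T$, every coloring of the outer triangle in $\Z_{32}$ that makes it positive extends to a scheme of $T$.
\end{theorem}

With four colors, the obstacles to (S1) are separating triangles and separating 4-cycles. We cut these out, and 4-color their interiors afresh after shifting some of their boundary colors by one. Subsections~\ref{ss:regions}--\ref{ss:children} describe this recursion. Subsection~\ref{ss:passages} shows that the shifts do not accumulate, so that all these 4-colorings can be merged into one 32-coloring in Subsection~\ref{ss:proof}.

\subsection{Regions and cells}\label{ss:regions}

Let $\varphi$ be a coloring with colors in $\Z_4$. If the boundary of a face or disc contains the arc $uv$, its \emph{angle} at this edge is $\varphi(u)-\varphi(v)$, taken in $\{0,1,2,3\}$. An edge is \emph{odd} or \emph{even} according to the parity of this number, and it is a \emph{zero edge} if the number is 0.

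A \emph{region} is a disc of $T$ with at least one inner vertex and no inner chord, whose boundary is colored according to one of the following types, up to the symmetry and to an additive constant.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{boundary}&\text{colors}&\text{angles}\\\hline
\sQ_1& z,x,y,x' & 2,0,0,1 & 2,0,3,3\\
\sQ_2& z,x,y,x' & 2,0,1,1 & 2,3,0,3\\
\sQ_3& z,x,y,x' & 2,0,0,3 & 2,0,1,1\\
\sT_1& z,x,x' & 2,0,3 & 2,1,1\\
\sT_2& \text{a triangle} & 0,0,1 & 0,3,1\\
\sT_3& \text{a triangle} & 0,0,2 & 0,2,2
\end{array}
\]
In types $\sT_1$ and $\sT_2$, one boundary edge of angle 1 is \emph{marked}. When we work in a region, we use the names and colors of this table.

The \emph{skeleton} of a region is obtained by emptying all its triangles other than the boundary. No inner face of the skeleton has two boundary edges. Contract the zero edge, if any, and apply the Four Color Theorem. The boundary has become a triangle or an edge, so $\varphi$ extends to the skeleton with no other zero edge.

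The \emph{length} of an arc $uv$ is $\varphi(v)-\varphi(u)$, taken in $\{1,2,3\}$. The zero edge has length 4 counterclockwise and length 0 clockwise. If $uv$ has length 1, then $u$ is the \emph{lower end} and $v$ the \emph{upper end} of this odd edge. A triangle is \emph{negative} if its angles are $2,3,3$. Otherwise its angles sum to 4 and it is \emph{positive}. This will agree with the final coloring $c$.

The face of the skeleton at a boundary edge of angle 2 is a \emph{corner triangle}, and it is an \emph{ear} if it is negative. The face at the zero edge is the \emph{zero triangle}. If the zero triangle has angle 3 at an edge, this edge is the \emph{free edge} of the region.

Let $\mathcal A$ be the set of 4-cycles of the skeleton that enclose a vertex of the skeleton and have four odd unmarked edges. They have no chord. Indeed, a chord would create a triangle enclosing a vertex. This triangle would be the boundary, and one of its two odd edges is marked. So if two members of $\mathcal A$ overlap without being nested, they share a diagonal, and the union of their discs is bounded by a member of $\mathcal A$.

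We choose members of $\mathcal A$ with disjoint interiors, called \emph{cells}. The \emph{piece} $P$ is the skeleton with the cells emptied. A \emph{component} is a connected component of the spanning subgraph of $P$ formed by the even edges. A diagonal is \emph{locked} if its two vertices have the same color and lie in the same component.

Initially the cells are the maximal members of $\mathcal A$. In types $\sQ_1$ and $\sQ_2$ we then repeat the following step. Take a cell $Q=sps'r$, not yet declared special, in which $\{s,s'\}$ is locked and $s\in\{x,x'\}$.
\begin{itemize}
\item[(a)] If a vertex $u$ inside $Q$ is joined to $s$ and $s'$ by odd edges, replace $Q$ by those of $sps'u$ and $sus'r$ that belong to $\mathcal A$.
\item[(b)] Otherwise, if $p$ and $r$ have a common neighbor inside $Q$, declare $Q$ \emph{special}.
\item[(c)] Otherwise, replace $Q$ by the maximal members of $\mathcal A\setminus\{Q\}$ contained in $Q$.
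\end{itemize}
In case (c) the new cells have disjoint interiors, since two overlapping ones would have union $Q$, and (a) or (b) would apply. The process ends, since (a) and (c) enlarge $P$.

\begin{lemma}\label{lem:cells}
\begin{itemize}
\item[(C1)] If a vertex outside a cell is joined by odd unmarked edges to both vertices of a diagonal of this cell, then this diagonal is locked.
\item[(C2)] Every member of $\mathcal A$ contained in $P$ is a cell or has a locked diagonal.
\end{itemize}
\end{lemma}
\begin{proof}
Initially both statements follow from maximality. Locked diagonals remain locked as $P$ grows.

After (a), each new cell has the locked diagonal $\{s,s'\}$, and its other diagonal has no common neighbor outside. The cycle $Q$, and all members of $\mathcal A$ that newly appear in $P$, have the diagonal $\{s,s'\}$.

In case (c), no vertex inside $Q$ is joined by odd edges to a diagonal of $Q$. Hence no new cell shares a diagonal with $Q$. A vertex as in (C1) for a new cell would thus lie in the disc $Q$, and would contradict maximality. For the same reason, a member of $\mathcal A$ through a vertex inside $Q$ lies in the disc $Q$. If it is contained in $P$, it is a new cell.
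\end{proof}

\subsection{Kempe changes}\label{ss:kempe}

We now recolor $P$ so that each non-special cell has angle 1 at a chosen edge, its \emph{token}. Let $K_0$ be the component containing the boundary vertices of even color. Let $K_1$ be the one containing those of odd color, if there are any.

A cell is \emph{cut} if one of its diagonals lies in one component. We draw this diagonal as an even \emph{chord}, which splits the cell into two \emph{wings}. Let $P^+$ be the resulting plane graph. A chord and a path of even edges of $P$ form a cycle that separates the two wings. In particular, a cell is cut along at most one diagonal.

Let $\Gamma$ be the subgraph of the dual of $P^+$ formed by the odd edges. Its nodes have degree 0, 2 or 4, and those of degree 4 are the uncut cells. The non-trivial connected components of $\Gamma$ are its \emph{blocks}. An even subgraph of $\Gamma$ is a cut of $P^+$. Adding 2 to the colors on one side of this cut exchanges the angles 1 and 3 at its edges, and changes no other angle. Therefore:
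\begin{equation}\label{eq:flip}
\begin{minipage}{0.85\textwidth}
given a spanning tree of a block, we can prescribe the angles at all the other edges of this block, without changing any angle outside the block.
\end{minipage}
\end{equation}

Let $K$ be a component, with its chords. The odd edges going from $K$ into one face of $K$ form a cycle of $\Gamma$, called a \emph{$K$-cycle}. It repeats no node, because an uncut cell meets four distinct components. Different faces of $K$ give cycles in different blocks.

\paragraph{Roots.} For each cut cell, link the blocks of its two wings. This gives a forest on the blocks, because of the separating cycles above. Root each tree of this forest at the outer face if it contains it. Otherwise root it at a corner triangle if it contains one. Failing that, root it at any node, meeting $K_0$ if possible. The block and the tree containing the outer face are called \emph{main}.

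In each cut cell, the wing farther from the root of the tree is the \emph{far wing}. It is the root of its block. So every block has exactly one root.

If a block meets $K_0$, then its root lies on its $K_0$-cycle. This is clear for the root of a tree. For a far wing, the separating cycle of its chord has $K_0$ on both sides, so this chord belongs to $K_0$.

\paragraph{Orientation.} In the \emph{direct} convention, an odd edge is directed out of the face that traverses it from the odd color to the even color. The \emph{reverse} convention is the opposite one. With either convention a block is an Eulerian digraph, and its $K$-cycles are directed. The two outgoing edges of an uncut cell are opposite.

We use the direct convention everywhere, except in the following \emph{bad case}. There is a corner triangle $zxq$, with boundary arc $zx$, and the root of its block is a far wing containing $xq$. (In type $\sT_3$ we give the name $zx$ to the arc concerned. By the choice of roots, there is at most one.) Let $Q^*$ be the cell of this wing. In types other than $\sQ_1,\sQ_2$, we then use the reverse convention everywhere.

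Consider the bad case in types $\sQ_1,\sQ_2$. The triangle $zxq$ is in the main tree, so $zx$ is a bridge of $K_0$ in $P$. Let $K_z$ be the part of $K_0-zx$ in $P$ that contains $z$. The cycle formed by the chord of $Q^*$ encloses $zxq$, so it consists of this chord, the edge $zx$ and a path of $K_z$. Let $Z$ be the union of the discs bounded by this cycle and by the cycles of $P^+$ with all their vertices in $K_z$. We use the reverse convention in $Z$ and the direct one elsewhere. In all other situations $Z$ is empty.

\paragraph{Tokens.} In types $\sQ_1,\sQ_2$, call an uncut cell \emph{transversal} if it has a diagonal $\{x',r\}$ with $r$ adjacent to $x$. Such a cell lies in the unbounded face of $K_1$, so it is on the $K_1$-cycle of the main block.

In each block we choose a spanning tree directed towards the root. A transversal cell uses its outgoing edge on the $K_1$-cycle. Every other non-root node of the $K_0$-cycle uses its outgoing edge on that cycle. In the main block of types $\sQ_1,\sQ_2$, the remaining non-root nodes of the $K_1$-cycle follow the $K_1$-cycle.

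These choices create no cycle. Indeed, the two cycles of the main block bound two faces of $\Gamma$ and pass through the root along the same arcs, so they visit their common nodes in the same order. Since blocks are strongly connected, the choices extend to spanning trees.

The token of an uncut cell is its outgoing edge that is not in the tree. If the cell is a root, we take an outgoing edge that avoids $K_0$. The token of a non-special cut cell is the outgoing edge of its far wing.

We apply~\eqref{eq:flip} to the blocks, from the root of each tree outwards, so that:
\begin{itemize}
\item every token has angle 1 in its cell;
\item a corner triangle that is a root is positive;
\item in each special cell $sps'r$ we have $\varphi(p)=\varphi(r)$, by prescribing the outgoing edge of the far wing;
\item the outgoing edge of the outer face is unchanged, and so by parity is its incoming edge.
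\end{itemize}
We can thus keep the boundary colors. Components and locked diagonals are unchanged.

\begin{lemma}\label{lem:zone}
The token of an uncut cell avoids $K_0$, unless the cell is transversal. The token of a transversal cell avoids $x$ and $z$. If $Z\ne\emptyset$, every token taken from a face outside $Z$ avoids $K_z$.
\end{lemma}
\begin{proof}
The first statement holds by the choice of the trees. In a transversal cell $rhx'h'$ the token is $rh$. The curve going from $x$ to $r$, and then through the cell to $x'$, separates $h$ from $z$. Hence $h\notin\{x,z\}$ and $h\notin K_z$.

It remains to consider a far wing outside $Z$ whose chord has an end in $K_z$. Its cell is not enclosed by a cycle of $K_z$, so it lies in the unbounded face of $K_0$ in $P$. It is thus in the main tree, and the far wing is inside the separating cycle of the chord. As the wing is outside $Z$, the chord has an end $h\notin K_z$, and the cycle contains the arc $zx$. The wing therefore reads $h,h',r$ with $h'\in K_z$, and its token is $rh$.
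\end{proof}

\subsection{Children}\label{ss:children}

In each special cell $sps'r$, choose a common neighbor $u$ of $p$ and $r$ inside the cell, color it $\varphi(s)+2$, and add it to $P$ with its edges to the cell. This splits the cell into two \emph{halves}. Each half is either a 4-cycle with angles $1,1,3,3$ that encloses a vertex of the skeleton, or a pair of triangles of opposite signs. From now on $P$ denotes this final piece.

The negative triangles of $P$ are emptied for good. The \emph{children} of the region are the quadrangular inner faces of $P$, and its positive triangular faces that enclose a vertex of $T$.

In each half, exactly one face has angle 1 at $up$ or $ur$. If this face is a child, it is a \emph{special child}, and that edge is its token. Other triangular children have no token. Finally, if a child that has a token contains the free edge, then the free edge replaces its token.

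A child without token is a region of type $\sT_1$, $\sT_2$ or $\sT_3$ as it stands. A child with a token also gets a \emph{donor}. The donor of a special triangle is its even edge. The donor of a quadrangle is another edge of angle 1, adjacent to the token if all four angles are 1.

Deleting the token and the donor splits the boundary of the child into two paths. Let $M$ be the one containing the lower end of the token, and subtract 1 from the colors on $M$. This adds 1 to the angle at the token and subtracts 1 at the donor. The child becomes a region:
\[
(1,1,3,3)\to\sQ_1,\quad (1,3,1,3)\to\sQ_2,\quad (1,1,1,1)\to\sQ_3,\quad \text{special triangle}\to\sT_1 .
\]
With the names of the table, the token is $zx$. We have $M=\{x,y\}$ in type $\sQ_2$, and $M=\{x\}$ in the other types. A diagonal is \emph{moved} if it has exactly one vertex in $M$. A diagonal whose vertices had the same color is always moved. With angles $1,1,3,3$ the other diagonal is not moved. The remaining choices are made as follows.
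\begin{itemize}
\item[(R1)] With angles $1,1,1,1$, the choice of the donor decides which diagonal is not moved. It is the diagonal $\{y,z\}$ of the parent, if the child has this diagonal. Failing that, it is the one containing $x$ or $x'$ if the parent has type $\sQ_3$, and the one containing an end of the marked edge if the parent has one.
\item[(R2)] With angles $1,3,1,3$, the symmetry lets us decide which diagonal of the child is named $\{x,x'\}$. If the parent has type $\sQ_2$ and the child contains its vertex $y$ or $z$, it is the diagonal containing that vertex.
\item[(R3)] A special triangle marks its donor. Another triangular child marks the free edge if it has angle 1 there. Failing that, it marks the marked edge of the parent if it contains it, and otherwise any edge of angle 1.
\end{itemize}
The two vertices named in each case of (R1) and (R2) never lie in one quadrangular child. They have colors of different parities, and they are not joined by an unmarked edge.

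An odd edge of a negative triangle of $P$ is \emph{open} if it is a token or a boundary edge.

\begin{lemma}\label{lem:tokens}
\begin{itemize}
\item[(P1)] No token is a boundary edge or an edge of a corner triangle.
\item[(P2)] A negative triangle outside the special cells has at most one open edge. If two such triangles share their even edge and their open edges meet, then one of these open edges is a boundary edge.
\item[(P3)] Let the region have type $\sQ_1$ or $\sQ_2$, and let a child have a diagonal whose vertices have the same color. If it is $\{x,t\}$ with $t$ adjacent to $x'$, then the token has lower end $t$ or upper end $x$. If it is $\{r,x'\}$ with $r$ adjacent to $x$, then the token has upper end $r$ or lower end $x'$.
\end{itemize}
\end{lemma}
\begin{proof}
The edges $up$, $ur$ and the free edge are inner edges. When they are tokens, the face on their other side is in a special cell or is the zero triangle. So for (P1) and (P2) we only need to consider the tokens of Subsection~\ref{ss:kempe}. Each of these is an incoming edge of the face on its other side.

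Let $e$ be the incoming edge of the outer face. It lies on the $K_0$-cycle and on the $K_1$-cycle of the main block. If $e$ leaves a triangle, so does the incoming edge of this triangle. These edges are thus tree edges, and not tokens. Hence no token is a boundary edge. Also, an open edge of a triangle is its incoming edge, unless it is $e$, and then it is the only open edge.

Consider a corner triangle $zxq$. By Lemma~\ref{lem:zone}, a token on it comes from the far wing that is the root of its block. The incoming edge of $zxq$ is $xq$ in the direct convention and $qz$ in the reverse one. We use the reverse convention there exactly when the wing contains $xq$, and the wing cannot contain both edges. This proves (P1).

Two triangles that share their even edge and use the same convention have disjoint incoming edges. If they use different conventions, their common edge is on the boundary of $Z$, so both its ends are in $K_z$. By Lemma~\ref{lem:zone}, the triangle outside $Z$ then has no token. This proves (P2).

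We turn to (P3). Note that no child contains both $x$ and $x'$, and that $t,r\neq y$. Suppose first that the token is the free edge, and let $p$ be the third vertex of the zero triangle. Written from lower to upper end, the free edge is $px$ or $yp$ in type $\sQ_1$, and $py$ or $x'p$ in type $\sQ_2$. In the case of $yp$, the child must have the diagonal $\{r,x'\}$ with $r=p$. In the case of $py$, it must have the diagonal $\{x,t\}$ with $t=p$. In all four cases (P3) holds.

In a special child, the diagonal with equal colors is the pair $\{p,r\}$ of its cell, and it avoids $x$ and $x'$. So the child is a non-special cell. It is not cut along the given diagonal, since otherwise one of the steps (a)--(c) would apply.

Take the diagonal $\{x,t\}$. Then $t\notin K_0$, and $t$ is adjacent to $x'$, so the cell is outside $Z$. If the cell is uncut, its token avoids $K_0$. If it is cut, its chord is not in $K_0$, so the wing containing $x$ is not the far one. Either way the token contains $t$, which is its lower end in the direct convention.

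Take the diagonal $\{r,x'\}$. If the cell is uncut, it is transversal and $r$ is the upper end of its token. If it is cut, every separating cycle of its chord separates $r$ from $x'$, and so passes through $x$. The wing containing $x'$ then lies in the unbounded face of $K_0$, so it is in the main block, and the far wing contains $r$. The chord does not have both ends in $K_z$, and the cell is not $Q^*$. So the far wing is outside $Z$, and $r$ is again the upper end of the token.
\end{proof}

\subsection{Passages have few edges}\label{ss:passages}

Assume that $T$ has an inner vertex. Start with $T$ as a region of type $\sT_1$, and apply the construction recursively to all children. Let $T'$ be the union of all the pieces.

Lift the colors of each piece to integers, in such a way that a child inherits the lifts of its parent, decreased by 1 on $M$. Then there is a single integer function $\omega$ on the arcs of $T'$ such that, in every piece, the arc $uv$ has length
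\[
4\,\omega(u,v)+\varphi(v)-\varphi(u).
\]
We have $\omega(u,v)+\omega(v,u)=1$. The same formula, with $\omega$ summed along the path, defines the length in a region of any directed path of $T'$ between two vertices of its piece.

A \emph{passage} of a child is a directed path of $T'$ between two distinct boundary vertices of the child, with at least one other vertex, and with all its other vertices inside the child. Its \emph{length} is measured in the parent. Measured in the child, it is larger by 1 if it goes from $M$ to the complement of $M$. It is smaller by 1 if it goes the other way, and it is the same otherwise.

Cut a passage at the vertices of the piece of the child. Each resulting \emph{part} is an edge of this piece other than the zero edge, or a passage of one of its children. If there is only one part, we descend into the corresponding child and repeat, until we reach the \emph{bottom region}, where there are at least two parts. Note that the ends of a part of odd length are adjacent.

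The length changes at most once during this descent. Indeed, after a change, the two ends are in one of three situations:
\begin{itemize}
\item they are non-adjacent with colors of different parities, and no child contains both;
\item they are joined by an even boundary edge;
\item they are joined by a marked edge of a region of type $\sT_1$.
\end{itemize}
In the last two situations the descent only goes through triangles. By (P1) and (R3) the edge keeps its status in them, and it is neither their token nor their donor. A passage is \emph{lossy} if its length increases by 1 during the descent.

\begin{lemma}\label{lem:unit}
Every passage has length at least 1. A passage of length 1 has two edges and joins the ends of the token of its child.
\end{lemma}
\begin{proof}
We use induction on the number of vertices of the child. All parts have length at least 1. A part that is the whole passage has length at least 2, since no token is a boundary edge. So the length in the child is at least 2.

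If the length in the parent is 1, the passage goes from $M$ to its complement and has length 2 in the child. By the table, it goes from $x$ to $z$. In the bottom region it has two parts of length 1, which run along two edges of a corner triangle. By (P1) and induction, both parts are edges.
\end{proof}

Suppose that a lossy passage has exactly two parts in its bottom region, namely a part of length 1 and a passage $\pi'$. We call $\pi'$ its \emph{successor}. A passage and its successor have the same length.

\begin{lemma}\label{lem:succ}
If a lossy passage $\pi$ has a lossy successor $\pi'$, then its length is divisible by 4, and $\pi'$ has no lossy successor.
\end{lemma}
\begin{proof}
Let $D$ be the region in which the length of $\pi$ increases. We use the names of $D$ and distinguish five cases according to the ends of $\pi$. In the first four we show that $\pi'$ is not lossy.

\emph{1. From $x$ to $z$.} Both parts have length 1 modulo 4, so they run along an ear of the bottom region. Thus $\pi'$ goes from the lower end to the upper end of an edge of this ear. To be lossy, it needs this edge to be a token at some stage, and (P1) forbids that.

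\emph{2. Along the zero edge.} Both parts have odd length, so their common vertex is the third vertex of the zero triangle of the bottom region. Then $\pi'$ goes from the upper end to the lower end of the free edge $g$. To be lossy, it needs $g$ to be the donor of a quadrangle at some stage. On the side of the zero triangle, $g$ has angle 3, and this never changes. On the other side, $g$ is either the token of the child, or it is marked and stays marked by (R3). A marked edge lies on no quadrangular child.

\emph{3. From $x$ to $x'$, in type $\sQ_1$ or $\sQ_2$.} The bottom region is $D$. The passage $\pi'$ goes from $x$ to a neighbor $t$ of $x'$, or from a neighbor $r$ of $x$ to $x'$. Its ends have the same color, so they form a moved diagonal of a child. By (P3), it goes from the complement of $M$ to $M$ in this child, so its length decreases.

\emph{4. From $x$ to $x'$, in type $\sQ_3$ or in a special triangle.} The bottom region is $D$ in the first case. In the second it has type $\sT_1$, with $xx'$ marked. The passage $\pi'$ starts at $x$ or ends at $x'$, and the colors of its ends differ by 2.

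If its ends are adjacent, its length never changes. Indeed, an even edge is a donor only as an inner edge of a region of type $\sQ_1$ or $\sQ_2$.

Otherwise its ends form a diagonal of a child with angles $1,1,3,3$ or $1,1,1,1$. If this diagonal is not moved, it becomes the diagonal $\{y,z\}$ of the child, and by (R1) it is never moved later. By (R1) again, it is moved only if the child is $yx'zr$ and $\pi'$ goes from $r$ to $x'$. There $r$ is adjacent to $x$ and has color 1. So $yr$ is the free edge, it is the token, and $r$ is its upper end. Hence the length of $\pi'$ decreases.

\emph{5. From $y$ to $z$, in type $\sQ_2$.} Here the length of $\pi$ is divisible by 4, and the bottom region is $D$. The passage $\pi'$ starts at $y$ or ends at $z$, and its ends form a diagonal of a child with equal colors. This child has type $\sQ_1$ or $\sQ_2$, and by (R2) this is its diagonal $\{x,x'\}$. If $\pi'$ is lossy, it therefore falls under Case 3.
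\end{proof}

\begin{lemma}\label{lem:short}
A passage of length $L\ge2$ has at most $8L-10$ edges. If it is not lossy, it has at most $\max(2L,8L-16)$ edges.
\end{lemma}
\begin{proof}
We use induction on the number $N$ of edges. Let $L'$ be the length in the bottom region. A part of length 1 has at most two edges. A part of length $j\ge 2$, which we call long, has at most $8j-10$ edges.

With no long part, $N\le 2L'$. With at least two long parts, $N\le 8L'-20$. With one long part and $i\ge1$ other parts, $N\le 8L'-10-6i$. If the passage is not lossy then $L'\le L$, and both bounds follow.

If the passage is lossy then $L'=L+1$. When it has no lossy successor, we get
\[
N\le\max(2L+2,\ 8L-12)\le 8L-10,
\]
where we use the second bound for a non-lossy successor. When it has a lossy successor, Lemma~\ref{lem:succ} gives $L\ge4$ and shows that the previous inequality applies to the successor. So $N\le(8L-12)+2$.
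\end{proof}

\subsection{Proof of Theorem~\ref{thm:scheme}}\label{ss:proof}

The case where $T$ is a triangle is trivial. Otherwise, write the prescribed gaps of the three outer arcs as $32-\alpha$. The three numbers $\alpha$ sum to 32. We name $zx$ the arc with the largest one, so that $\alpha\le15$ on the other two. We then perform the construction above.

\paragraph{The coloring.} We look for integers $c(v)$ such that
\[
32\,\omega(u,v)+c(v)-c(u)\ge1\qquad\text{for every arc $uv$ of $T'$,}
\]
and such that the left side is the prescribed gap on the outer arcs. The left side then lies in $[1,31]$, so it is the gap of $uv$, and windings are given by $\omega$. This is a system of difference constraints. It has a solution provided that, along every directed cycle and every directed path between outer vertices, the sum of the left sides is at least the number of edges. These sums do not depend on the unknowns.

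Cut a cycle into parts in the smallest region containing it. The lengths of the parts sum to $4\omega$. A part of length $L\ge1$ has at most $8L-6$ edges, and at most one part is an edge of length 0. So the cycle has at most $32\omega$ edges.

A path between outer vertices splits into outer edges and passages of the outer region. The lemmas above apply to these passages, as for a child without token. Let $L\ge2$ be the length of one of them.
\begin{itemize}
\item If $L$ is odd, the sum is $\alpha+8(L-1)$ or $32-\alpha+8(L-3)$, with $1\le\alpha\le15$. This is at least $8L-7$, and Lemma~\ref{lem:short} applies.
\item If $L$ is even, then $L\equiv2\pmod 4$, the passage is not lossy, and the sum is at least $2+8(L-2)=8L-14$. For $L\ge6$, Lemma~\ref{lem:short} applies. For $L=2$, the passage runs along a corner triangle of its bottom region and has two edges by (P1).
\end{itemize}
So $c$ exists.

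\paragraph{Property (S1).} Take a counterexample with shortest boundary $C$. Then $C$ has no chord. Indeed, a chord would give two shorter cycles of winding 1, and one of them would be a counterexample. Cut $C$ into parts in the smallest region containing it. Their lengths sum to 4. As $C$ is counterclockwise, it does not use the zero edge. It does not use the marked edge either, by Lemma~\ref{lem:unit} and (P1).

Suppose that some part is a passage. As $C$ has no chord and is not contained in a child, this passage joins the vertices of a diagonal $\{s,t\}$ of a child $Q$, and it has length 2. The rest of $C$ has length 2. It consists either of two odd edges, or of a passage of another child with the diagonal $\{s,t\}$. In both cases a vertex of $P$ outside $Q$ is joined to $s$ and $t$ by odd unmarked edges. By (C1), and by the coloring of the special cells, $\varphi(s)=\varphi(t)$. This contradicts the length 2.

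So $C$ lies in $P$. It is not a triangle, since negative triangles were emptied. It is thus a 4-cycle with four distinct colors and all angles equal to 3, and it encloses a vertex of the skeleton. It avoids the vertices added in special cells, since it would then have a diagonal $\{p,r\}$ with equal colors. By (C2) it is a cell. But every cell has an angle 1.

\paragraph{Properties (S2) and (S3).} Consider a boundary edge of a region, and the face of $T'$ at this edge inside the region. By (P1) and induction, this face is positive if the angle is at most 1. It is positive or an ear if the angle is 2. By (P1) again, the faces across the odd edges of an ear are positive. This gives (S3).

Let $f$ be a negative face that is not an ear. Across an odd edge of $f$, there can be a negative face only if this edge is open, and that face is then an ear. Across the even edge of $f$, a negative face is either an ear or a triangle of the same piece. If $f$ lies in a special cell, the face across its even edge is positive, because this edge is a donor or bounds an empty positive triangle.

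By (P2), every cluster is therefore a dual path with at most four faces. If it has four, then $f_2$ and $f_3$ are triangles of one piece sharing their even edge, and $f_1,f_4$ are ears across their open edges. A vertex $u$ as in (S2) exists only if these open edges meet. By (P2), one of them is then a boundary edge of the region, with angle 3, and $u$ is the opposite vertex of its triangle. So $u$ is an inner vertex of a region of type $\sQ_1$, $\sQ_2$ or $\sT_2$, and these regions have winding 2. \qed

\section{32-slopes segment representations}\label{sec:geo}

List the slopes by increasing angle in $[0,\pi)$ and identify them with the colors. For an arc $uv$, let $\tau(u,v)\in(0,\pi)$ be the counterclockwise rotation from slope $c(u)$ to slope $c(v)$. Along a cycle of winding $w$ these angles sum to $w\pi$. Until Subsection~\ref{ss:fill}, we only use that $T'$ has a positive outer triangle and satisfies (S1) and (S2). The number of colors plays no role.

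A \emph{placement} gives each vertex $v$ a line $\ell_v$ of slope $c(v)$. Placements form a vector space, with one coordinate per vertex. Let $P_{uv}=\ell_u\cap\ell_v$ for each edge $uv$. Let ${\bf v}$ be the convex hull of the points $P_{uv}$, over the neighbors $u$ of $v$. Adjacent vertices thus always have intersecting segments.

For a face $f=uvw$, let $\Delta_f$ be the triangle $P_{uv}P_{vw}P_{wu}$. Its signed \emph{size} is a linear form in the placement, which vanishes when the three lines are concurrent. If $\Delta_f$ is not a point, it is oriented counterclockwise when $f$ is positive and clockwise when $f$ is negative. In the positive case its angle at $P_{uv}$ is $\tau(v,u)$.

\subsection{Tilings}

The sides contributed by the faces around an inner vertex $v$ form a closed walk in $\ell_v$, so they cancel. If $\Delta$ is the triangle of the outer lines, it follows that almost everywhere
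\begin{equation}\label{eq:ind}
\sum_{f\text{ positive}}{\bf 1}_{\Delta_f}-\sum_{f\text{ negative}}{\bf 1}_{\Delta_f}={\bf 1}_{\Delta}.
\end{equation}
So if $\Delta$ and all negative faces have size 0, all lines are concurrent. By~\eqref{eq:count}, there are as many negative faces as inner vertices. Hence \emph{the outer lines and the sizes of the negative faces can be prescribed arbitrarily, and they determine the placement.}

Let $D$ be a disc of winding 2 with boundary $v_1\ldots v_m$. Consider a placement of $D$ in which its negative faces have size 0 and its lines are not all concurrent. Choose directions $d_i$ of the lines $\ell_{v_i}$ so that $d_{i+1}$ is $d_i$ rotated by $\tau(v_i,v_{i+1})$. There are two opposite choices. Extend ${\bf v}_i$ to a half-line in direction $d_i$.

A \emph{site} is a part of $D$ whose lines pass through one point $p$, in one of three ways. Clusters are taken within $D$.
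\begin{itemize}
\item A \emph{simple} site is a cluster, possibly trivial. The segment of one of its vertices, the \emph{through vertex}, has $p$ in its interior. The other segments end at $p$ and lie on one side of it, in the order of the boundary of the cluster.
\item A \emph{double} site consists of two such clusters, on opposite sides of a common through vertex.
\item A \emph{full} site is a disc of winding 2. Its boundary segments end at $p$ and surround it in order, and its inner segments are reduced to $p$.
\end{itemize}

\begin{lemma}\label{lem:tiling}
The edges of $D$, and its faces of size 0, are partitioned into sites with distinct points. Two segments meet only at the point of a site containing both. Each boundary edge of $D$ lies in a cluster of a simple or double site, whose through vertex is on the boundary of $D$.
\end{lemma}
\begin{proof}
The \emph{tiles} are the $N\geq 1$ triangles $\Delta_f$ of non-zero size, and the $m$ sectors with apex $P_{v_iv_{i+1}}$ spanned by $d_i$ and $d_{i+1}$. Their sides cancel as in~\eqref{eq:ind}, so their indicator functions sum to a constant. Far away this constant is 1. So the tiles tile the plane.

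The sides of tiles along $\ell_v$ form a closed walk, which passes through infinity if $v$ is on the boundary. Each side has its tile on its left, so almost every point is traversed at most once in each direction. Hence, if ${\bf v}$ is not a point, the walk reverses exactly twice. Let $n'$ be the number of such vertices.

View the sectors as triangular faces at a new vertex $\infty$. Form a plane graph $G$ from the tiles alone, giving each tile its own copy of its edges not incident with $\infty$. The facial walks of $G$ other than the tiles are called \emph{rings}. A ring goes around faces of size 0, or around a single edge of $D$, so all its lines pass through one point $p$.

Each edge of a ring gives a corner of a tile at $p$. Two consecutive corners share a vertex $v$, and the walk of $v$ either reverses there or \emph{passes} straight on. If a ring has winding $w$ and $t$ passes, its corners have total angle $w\pi$. These corners, together with a half-turn for each pass, go around $p$ a positive number of times. So $w+t$ is even and at least 2.

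The rings have $3N+m$ edges in total, and $2n'-m$ reversals. Their corners have total angle $(N+2)\pi$. Therefore
\[
\sum_{\text{rings}}\frac{w+t}{2}=2N+m+1-n'.
\]
The graph $G$ has $n'+1$ vertices and $3N+2m$ edges. By Euler's formula, it has at least $2N+m+1-n'$ rings, with equality only if it is connected. So $G$ is connected, and every ring has $(w,t)=(1,1)$ or $(2,0)$.

In the first case the ring has distinct slopes, so it repeats no vertex. By (S1) and~\eqref{eq:count} it bounds a cluster. Its corners fill a half-neighborhood of $p$, bounded by the passing segment. In the second case it repeats no vertex either, because a segment does not have both ends at $p$. It bounds a disc of winding 2, and its corners fill a neighborhood of $p$.

If a point is interior to a segment, then each side of the segment is filled near this point by one tile or by one ring of the first kind. Every other point of a segment is the point of a ring of the second kind. This proves the first two statements.

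Finally, a ring containing a boundary edge has a boundary vertex lying between a sector and a triangle. This vertex passes for one of the two choices of the $d_i$. So the ring has winding 1, and no inner vertex of $D$ passes on it for that choice. The behavior of inner vertices does not depend on the choice.
\end{proof}

\subsection{Resolving the sites}

\begin{lemma}\label{lem:cluster}
Consider a simple site whose cluster is a dual path with at most four faces. Assume that, if there are four faces, the through vertex does not lie on exactly the two middle ones. Regard the through segment as a line and the others as half-lines. Then the lines can be translated, with no three concurrent, so that the segments represent exactly the graph of the cluster, and the triangles $\Delta_f$ have disjoint interiors that meet no segment. For a single face, the size can have either sign.
\end{lemma}
\begin{proof}
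The case of at most one face is clear. Let the through line $a$ be horizontal, with the half-lines coming from above. Let $b_1,\dots,b_j$ be the neighbors of $a$, from left to right. By the hypothesis, and up to symmetry, the faces not containing $a$ form a dual path attached to $b_1b_2$.

Let $b_1$ cross $b_2$ above $a$ and end on $a$. Then, for $i\ge3$, let $b_i$ cross $a$ to the right of all previous crossings. It meets $b_{i-1}$ below $a$, and $b_{i-1}$ ends there. If $b_i$ is far enough to the right, it meets nothing else, and the new triangle is empty.

Call a crossing of two half-lines \emph{exposed} if the wedge between their unbounded parts is empty, and the only triangle near the crossing lies in the opposite wedge. The crossing of $b_1$ and $b_2$ is exposed. Suppose that the next face is $stu$, and that the crossing of $s$ and $t$ is exposed. The slope of $u$ lies between those of $s$ and $t$. Bring $u$ through the empty wedge, let it cross $s$ very close to the crossing, and end it on $\ell_t$, prolonging $t$ if needed. This forms a tiny empty triangle in a side wedge, and the crossing of $s$ and $u$ is exposed. We can exchange the roles of $s$ and $t$, so we can expose the edge at which the next face is attached.
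\end{proof}

Fix the outer lines, and give size 0 to all negative faces. We call the resulting placement \emph{initial}. Lemma~\ref{lem:tiling} applies to it with $D=T'$.

\begin{lemma}\label{lem:real}
Arbitrarily close to the initial placement, there is a non-empty open set of placements in which the segments represent $T'$, and in which the triangles of the negative faces have disjoint non-empty interiors that meet no segment. If a cluster consists of one face containing an outer edge, the sign of its size can be prescribed.
\end{lemma}
\begin{proof}
We perturb the placement finitely many times, each perturbation being much smaller than the previous ones. At each stage some sites are \emph{pending}, and the clusters outside them are \emph{resolved}. Initially all sites are pending. We maintain three properties.
\begin{itemize}
\item[(i)] The pending sites have distinct points. Near each of them, the segments are those of the site, arranged as in its definition.
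\item[(ii)] Elsewhere, two segments meet only if they are adjacent, and no three meet. The faces outside the pending sites have non-zero size. The resolved negative triangles contain no pending point, and have disjoint interiors that meet no segment.
\item[(iii)] For each resolved edge $uv$, one of ${\bf u},{\bf v}$ has all its pending points on one side of $P_{uv}$.
\end{itemize}
Away from the pending points, these properties are stable under small perturbations.

A step adds $\varepsilon\xi$ to the placement, where $\xi$ is a placement and $\varepsilon>0$ is small. Near a pending point, the new picture is a scaled copy of the restriction of $\xi$ to the site, with the segments that come from far away seen as half-lines.

Suppose that $\xi$ gives size 0 to the negative faces of a site. If its lines are concurrent in $\xi$, the site is merely translated. Otherwise we say that it \emph{opens}. A double site opens into two simple ones. A full site opens into smaller sites, by Lemma~\ref{lem:tiling}. In all cases (i)--(iii) are preserved.

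\paragraph{If a simple site is pending,} let $\xi$ give its faces the sizes provided by Lemma~\ref{lem:cluster}, and size 0 to all other negative faces. This resolves the cluster. Property (iii) holds for its edges, because all its segments but one end near the site. A cluster containing an outer edge is initially a simple site, since~\eqref{eq:ind} puts all inner segments in $\Delta$. So its sign can be prescribed if it has one face.

We must check the hypothesis of Lemma~\ref{lem:cluster}. Let $u$ lie on exactly the two middle faces, and let $D$ be the disc given by (S2). Consider the first stage at which the lines of $D$ are not concurrent. Either this is the initial stage, or $D$ was in a full site just before. So the negative faces of $D$ still have size 0. By the last statement of Lemma~\ref{lem:tiling}, the two positive faces next to the cluster around $u$ have non-zero size, and their sides on $\ell_u$ leave the cluster in the same direction. This persists at all later stages, so $u$ is not the through vertex.

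\paragraph{If all $k\geq1$ pending sites are double or full,} we show that some $\xi$ gives size 0 to their negative faces and opens one of them. A pending site with $n_p$ vertices has $n_p-3$ negative faces. If $T'$ has $n$ vertices, the space $U$ of placements in which these faces have size 0 thus satisfies $\dim U\ge n-\sum n_p+3k$.

Let $H$ be the graph on the pending points, in which two points are joined if they are consecutive on a segment. By (i)--(iii), it is a plane straight-line graph. If $n_1$ vertices belong to pending sites, then $H$ has $e=\sum n_p-n_1$ edges.

Let $U_0$ be the space of placements in which every pending site is concurrent. An element of $U_0$ amounts to $n-n_1$ free lines, and to $k$ points subject to one linear equation per edge of $H$, which fixes the direction of this edge. If these $e$ equations have rank $\rho$, then $\dim U_0=n-n_1+2k-\rho$. Hence
\[
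\dim U-\dim U_0\ge k-(e-\rho).
\]
If the points are collinear, the equations are independent. Otherwise, complete $H$ to a triangulation of its point set. It has at most $3k-6$ edges. Its directions determine it up to translation and scaling, so its equations have rank $2k-3$. The space of linear dependencies among them has dimension at most $k-3$, and so $e-\rho\le k-3$. In both cases there is some $\xi\in U\setminus U_0$.

\medskip
Each step resolves a cluster or replaces a site by smaller ones, so the process ends. At the end, (ii) is the required statement, and it is an open condition.
\end{proof}

\subsection{Filling the negative faces}\label{ss:fill}

Theorem~\ref{thm:main} follows from the next proposition, by truncating the three outer lines.

\begin{proposition}
Let $T$ be a triangulation whose outer vertices are given three lines with distinct slopes in $\Sigma$, forming a triangle $\Delta$. There is a finite union $X\subset\Delta$ of segments and points with the following properties.
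\begin{itemize}
\item The set $X\cap\partial\Delta$ is finite and contains at most one corner of $\Delta$. Near such a corner, $X$ is a single segment.
\item For every $\delta>0$, the three lines extend to a representation of $T$ with slopes in $\Sigma$, in which adjacent vertices have distinct slopes and all inner segments lie within distance $\delta$ of $X$.
\item If $X$ contains a corner, the inner segments can in addition be made to avoid any given half-line $R$ that starts at this corner, does not enter $\Delta$, and is not contained in an outer line.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on the number of vertices, the case of a triangle being trivial. Reflect the embedding of $T$ if necessary, so that its outer triangle is positive. Take a scheme $(T',c)$ from Theorem~\ref{thm:scheme}, and let $X$ be the union of the inner segments of the initial placement. By~\eqref{eq:ind} we have $X\subset\Delta$. The first property follows from Lemma~\ref{lem:tiling} and (S3).

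Apply Lemma~\ref{lem:real}. By (S3), at most one inner segment comes near a corner of $\Delta$, and it is adjacent to both lines through this corner. So we can regard the outer segments as full lines. This inner segment cuts across one of the two wedges adjacent to $\Delta$ at the corner, depending on the sign of the size of its negative face. We choose a wedge that does not contain $R$. Then the inner segments of $T'$ avoid $R$.

For each emptied face $f$, induction gives a set $X_f\subset\Delta_f$. Homotheties of non-zero ratio preserve slopes, so we may assume that $X_f$ has fixed barycentric coordinates as the placement varies. We now take a generic placement in the open set of Lemma~\ref{lem:real}, and restore the outer lines by a homothety close to the identity.

The interior of $\Delta_f$ meets no segment and no other negative triangle. By genericity, the finitely many points of $X_f\cap\partial\Delta_f$ lie on no line other than the three lines of $f$. Moreover, a point in the interior of a side of $\Delta_f$, with fixed barycentric coordinates, depends on all three lines of $f$. So, again by genericity, $X_f$ and $X_g$ can only meet at a point $P_{uv}$ where $uv$ is a common edge of $f$ and $g$.

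Prolong all segments very slightly at both ends. This creates no new intersection between segments, nor between a set $X_f$ and a segment of a vertex outside $f$, nor between an inner segment and $R$. Each side of each $\Delta_f$ now extends a little beyond its corners.

Finally, fill the emptied faces one at a time by induction, each time with a sufficiently small value of $\delta$. The only points requiring care are the following two, and at most one of them applies to a given face $f$.
\begin{itemize}
\item If $X_f$ shares a corner with $X_g$ for a face $g$ not yet filled, we require the new segments to avoid the half-line spanned by $X_g$ at this corner.
\item If $X_f$ contains the starting point of $R$, we require them to avoid $R$. By the choice of the wedge, $R$ does not enter $\Delta_f$.
\end{itemize}
The new segments then avoid $R$ and all the sets $X_g$ of the faces not yet filled. They also avoid all segments placed earlier, except those of $f$, since these are disjoint from $X_f$. They meet the three segments of $f$ exactly as required. All of them lie near the points of non-trivial clusters, which belong to $X$.
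\end{proof}

\section{Conclusion}

Planar graphs are in PURE-32-DIR, and by~\cite{G20} they are not all in PURE-4-DIR. We expect 5 to be the right value, but our method does not reach it. The constant 32 comes from Lemma~\ref{lem:short}. The geometric part of the proof works with any number of slopes, and it shows that West's conjecture does hold for 4-connected triangulations satisfying the condition of~\cite{FO07}.

\begin{corollary}
Let $T$ be a 4-connected triangulation with a proper 4-coloring in which no induced 4-cycle receives four colors. Then $T$ has a 4-slopes segment representation, for any four prescribed slopes. In particular, this holds for every 5-connected triangulation.
\end{corollary}
\begin{proof}
Take the colors in $\Z_4$, with the outer triangle positive. A cycle of winding 1 has distinct colors, so it has length at most 4. Hence clusters have at most two faces. A shortest cycle violating (S1) is chordless, so it would be a separating triangle or an induced 4-cycle with four colors. Thus (S1) and (S2) hold with $T'=T$, and Lemma~\ref{lem:real} applies. A 5-connected triangulation has no induced 4-cycle.
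\end{proof}

It remains to find the least $k$ such that all planar graphs are in PURE-$k$-DIR. The same question is open when parallel segments are allowed to intersect.

\end{document}
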